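\documentclass[12pt]{article}
\usepackage[scale=0.75]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ss}{\mathbb{S}}

\title{Shadows of Spheres, Curves, and Balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A shadow of a set in $\R^d$ is its orthogonal projection to a coordinate hyperplane. Dobbins, Kim, Montejano, and Rold\'an-Pensado proved that a simple closed curve has at most two shadows that are paths. We show that a $C^1$ embedded $k$-sphere has at most $k+1$ shadows that are $k$-balls, which is sharp for all $d>k$. We also construct, for every $d\ge2$, a simple closed curve with two path shadows whose remaining shadows are all trees. This disproves a conjecture of Bose et al.\ and shows that all $d$ shadows of a $k$-sphere can be contractible. Finally, for $d\ge k+2$ we construct a $k$-ball whose $d$ shadows are all $k$-spheres. These results answer two of the three questions of Dobbins et al.\ in full, and the remaining one for $C^1$ spheres.
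\end{abstract}

\section{Introduction}

The $i$-th \emph{shadow} of a set in $\R^d$ is its image under the projection $\pi_i$ that forgets the $i$-th coordinate. The unit sphere of $\R^{k+1}\times\{0\}\subset\R^d$ has $k+1$ shadows that are $k$-balls. For $k=1$, the main theorem of \cite{DKMR} says that no embedded circle has more. We prove the same in every dimension, under a regularity assumption.

\begin{theorem}[version 1]\label{thm:sphere}
Let $S$ be a $k$-sphere in $\R^d$ that lies in a $C^1$ submanifold of dimension at most $k+1$; for instance, let $S$ be $C^1$ embedded. Then at most $k+1$ shadows of $S$ are homeomorphic to subsets of $\R^k$. In particular, at most $k+1$ shadows are $k$-balls.
\end{theorem}

A linear change of coordinates gives an equivalent form.

\addtocounter{theorem}{-1}
\begin{theorem}[version 2]
Among the projections of such a sphere in any $k+2$ linearly independent directions, at least one has an image that does not embed in $\R^k$.
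\end{theorem}

For curves, it is natural to ask whether the bound of two survives when some of the paths are allowed to branch. It does not, even if two of the shadows remain paths.

\begin{theorem}\label{thm:trees}
For every $d\ge2$ there is a polygonal simple closed curve in $\R^d$ whose first two shadows are paths and whose projection to every proper coordinate subspace is a tree.
\end{theorem}

So a single curve attains both the largest possible number of path shadows, two, and the largest possible number of tree shadows, $d$.

\begin{corollary}\label{cor:contractible}
For all $k\ge1$ and $d\ge k+1$ there is a PL $k$-sphere in $\R^d$ whose $d$ shadows are all contractible.
\end{corollary}

Our last result exchanges the roles of spheres and balls.

\begin{theorem}\label{thm:ball}
For all $k\ge1$ and $d\ge k+2$ there is a PL $k$-ball in $\R^d$ whose $d$ shadows are all $k$-spheres.
\end{theorem}

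For $d\le k+1$ no shadow is a $k$-sphere, since $\Ss^k$ does not embed in $\R^k$.

\subsection{Background}

Lenstra asked for a simple closed curve in $\R^3$ with three tree shadows, and Rickard found one \cite{Winkler}. Bose, De Carufel, Dobbins, Kim, and Viglietta \cite{BDDKV} proved that the three shadows cannot all be paths. They conjectured that if all three are trees, then each has at least two branch points, as in Rickard's curve. Theorem~\ref{thm:trees} disproves this. They also constructed a $k$-sphere in $\R^{k+2}$ with contractible shadows and an arc in $\R^3$ whose shadows are closed curves. These are the case $d=k+2$ of Corollary~\ref{cor:contractible} and the case $(k,d)=(1,3)$ of Theorem~\ref{thm:ball}.

Dobbins, Kim, Montejano, and Rold\'an-Pensado \cite{DKMR} extended the bound on path shadows to every $d$, and closed with three questions. How many shadows of a $k$-sphere can be contractible? How many can be $k$-balls? How many shadows of a $k$-ball can be $k$-spheres? Corollary~\ref{cor:contractible} and Theorem~\ref{thm:ball} answer the first and third. Theorem~\ref{thm:sphere} answers the second under its regularity assumption. For $k=1$ that assumption is unnecessary by \cite{DKMR}. For $k\ge2$ we have not been able to remove it; what we can prove for arbitrary embeddings is Theorem~\ref{thm:fold}.

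The closest precedent for Theorem~\ref{thm:sphere} in higher dimensions is due to Solomon \cite{Solomon}. He showed that a Lipschitz homology $k$-sphere on a positively curved convex $C^2$ hypersurface of $\R^{k+2}$ cannot project to zero, as a current, in $k+2$ independent directions. He asks less of the shadows than we do, but convexity makes each projection at most $2$-to-$1$. We need neither convexity nor a restriction on $d$. The plan of composing one reflection per direction and finding a fixed point appears in both \cite{Solomon} and \cite{DKMR}, and the use of relations in place of reflections comes from \cite{DKMR}. Our contribution is a cohomological substitute for the reflection that exists in every dimension.

\subsection{Organization and structure of proof}

Section~\ref{sec:folds} shows that a sphere as in Theorem~\ref{thm:sphere} has no point where $k+2$ projections fold at once. Section~\ref{sec:intuition} explains the two main ideas in simple cases. Section~\ref{sec:sphere} shows that $k+2$ shadows embeddable in $\R^k$ force such a point, which proves Theorem~\ref{thm:sphere}. Section~\ref{sec:trees} proves Theorem~\ref{thm:trees} by induction on $d$, following the corners of a moving box. Section~\ref{sec:ball} proves Theorem~\ref{thm:ball}.

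\subsection{Notation and Terminology}

Spheres and balls are topological embeddings unless stated otherwise, $k\ge1$, and PL means piecewise linear. The standard basis is $e_1,\dots,e_d$, and $[n]=\{1,\dots,n\}$. For $X\subset\R^n$ and $J\subset[n]$, we write $X_J\subset\R^J$ for the projection that keeps the coordinates in $J$.

A \emph{tree} is a connected finite union of segments and points that contains no simple closed curve. The union of two trees with nonempty connected intersection is a tree. Cohomology is singular with rational coefficients; see \cite{Hatcher} for the standard facts we use.

\section{Common folds}\label{sec:folds}

A point $q\in S$ is a \emph{fold} of $\pi_i$ if $\pi_i$ is not injective on any neighborhood of $q$ in $S$.

\begin{lemma}\label{lem:nofold}
If $S$ lies in a $C^1$ submanifold $N\subset\R^d$ of dimension at most $k+1$, then no point of $S$ is a fold of $k+2$ of the projections.
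\end{lemma}

\begin{proof}
If $q$ is a fold of $\pi_i$, then $N$ has chords parallel to $e_i$ whose endpoints both tend to $q$. Since $N$ is $C^1$, every limit of directions of such chords is tangent to $N$, so $e_i\in T_qN$. This space contains at most $k+1$ of the vectors $e_i$.
\end{proof}

\section{Intuition}\label{sec:intuition}

\subsection{Reflections}

Suppose that for $i=1,\dots,k+2$ there is an orientation-reversing involution of a $k$-sphere $S$ that moves points parallel to $e_i$. The composition of these involutions has Lefschetz number $1+(-1)^k(-1)^{k+2}=2$, so it has a fixed point. The $k+2$ steps taken by this point are parallel to independent vectors and add up to zero, so every step is zero. This is the argument of \cite{Solomon}, and of the $2$-to-$1$ case in \cite{DKMR}.

In general there are no such involutions. However, the Lefschetz number depends only on the cohomology classes of their graphs in $S\times S$. We will show that the class of a reflection is still carried by the closure of the set of chords parallel to $e_i$.

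\subsection{A Special Case}\label{sec:example}

Here is a curve for Theorem~\ref{thm:trees} with $d=3$. Move a rectangle $[a,b]\times[p,q]$ linearly through the following values of $(a,b,p,q)$, read row by row:
\[
\begin{array}{llll}
(0,0,-1,1)&(0,1,-1,1)&(0,1,-2,1)&(0,2,-2,1)\\
(0,2,-2,0)&(-1,2,-2,0)&(-1,2,-2,1)&(-1,1,-2,1)\\
(-1,1,-3,1)&(-1,0,-3,1)&(-1,0,-3,-1)&(-1,1,-3,-1)\\
(-1,1,-3,0)&(-1,1,-2,0)&(0,1,-2,0)&(0,1,0,0).
\end{array}
\]
With time as the third coordinate, the four corners trace four arcs. We have $a=b$ only at the start and $p=q$ only at the end, so the arcs form one simple closed curve. One shadow consists of the graphs of $a$ and $b$ and is a path. Another consists of the graphs of $p$ and $q$ and is also a path. The third is the tree in Figure~\ref{fig:tree}. The three shadows have five branch points in total, whereas those of Rickard's curve have six.

\begin{figure}[h]
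\centering
\begin{tikzpicture}[scale=0.7]
\draw[black!15] (-1,-3) grid (2,1);
\draw[very thick] (-1,-3)--(-1,-2)--(0,-2)--(0,1)--(2,1)--(2,0);
\draw[very thick] (0,0)--(-1,0) (-1,-1)--(-1,1);
\draw[very thick] (0,-1)--(1,-1) (1,0)--(1,-3)--(0,-3) (1,-2)--(2,-2);
\end{tikzpicture}
\caption{The set traced by the four corners, in the grid $[-1,2]\times[-3,1]$.}
\label{fig:tree}
\end{figure}

\section{The General Case of Theorem~\ref{thm:sphere}}\label{sec:sphere}

The result of this section needs no regularity.

\begin{theorem}\label{thm:fold}
Let $S$ be any $k$-sphere in $\R^d$ whose first $k+2$ shadows embed in $\R^k$. Then some point of $S$ is a fold of each of $\pi_1,\dots,\pi_{k+2}$.
\end{theorem}

\subsection{The class of a reflection}

Identify $S$ with the standard sphere $\Ss^k$ by a homeomorphism. Let $\Delta\subset S\times S$ be the diagonal and let $s(x,y)=(y,x)$. Fix a generator $\omega\in H^k(S)$ and put
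\[
\varepsilon=(-1)^{k+1},\qquad \kappa=\omega\times1+\varepsilon\,(1\times\omega)\in H^k(S\times S).
\]
Then $s^*\kappa=\varepsilon\kappa$. Let $R_i$ be the closure in $S\times S$ of
\[
\{(x,y): x\ne y,\ \pi_i(x)=\pi_i(y)\}.
\]
Every pair in $R_i$ satisfies $\pi_i(x)=\pi_i(y)$, and $(q,q)\in R_i$ exactly when $q$ is a fold of $\pi_i$.

\begin{lemma}\label{lem:support}
If $\pi_i(S)$ embeds in $\R^k$, then $\kappa$ restricts to zero on $W=(S\times S)\setminus R_i$.
\end{lemma}

\begin{proof}
Let $\iota:\pi_i(S)\to\R^k$ be an embedding. The map $h(x)=(\iota(\pi_i(x)),x_i)$ from $S$ to $\R^{k+1}$ is continuous and injective. So on $F=(S\times S)\setminus\Delta$ we may define
\[
g:F\to\Ss^k,\qquad g(x,y)=\frac{h(x)-h(y)}{\|h(x)-h(y)\|}.
\]
The space $F$ deformation retracts to the set of antipodal pairs, which is a $k$-sphere. On this sphere $g$ is an odd map, so it has odd degree by Borsuk's theorem. Hence $g^*:H^k(\Ss^k)\to H^k(F)$ is an isomorphism, and $\kappa|_F$ lies in its image.

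If $g(x,y)$ is the north pole, then $(x,y)\in R_i$. Thus $g$ is null-homotopic on $W\setminus\Delta$, and $\kappa$ vanishes there. By the exact sequence of the pair, $\kappa|_W$ is the image of a class in $H^k(W,W\setminus\Delta)$.

The open set $W$ is invariant under $s$. The Thom isomorphism identifies $H^k(W,W\setminus\Delta)$ with $H^0(W\cap\Delta)$. The map $s$ fixes $\Delta$ pointwise and acts as $-1$ on its normal bundle, which has rank $k$. So $s^*$ acts on this group as multiplication by $(-1)^k=-\varepsilon$. It follows that $s^*(\kappa|_W)$ equals both $-\varepsilon\,\kappa|_W$ and $\varepsilon\,\kappa|_W$. Therefore $\kappa|_W=0$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:fold} and \ref{thm:sphere}}

Let $m=k+2$ and read indices modulo $m$. Define $p_i:S^m\to S\times S$ by $p_i(q_1,\dots,q_m)=(q_i,q_{i+1})$, and let $\omega_i$ be the pullback of $\omega$ from the $i$-th factor of $S^m$. Since $\omega_i^2=0$, only two terms survive in the cup product
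\begin{align*}
\prod_{i=1}^m p_i^*\kappa=\prod_{i=1}^m(\omega_i+\varepsilon\omega_{i+1})
&=\omega_1\cdots\omega_m+\varepsilon^m\,\omega_2\cdots\omega_m\omega_1\\
&=\bigl(1+(-1)^{(k+1)m+k(m-1)}\bigr)\,\omega_1\cdots\omega_m\\
&=2\,\omega_1\cdots\omega_m\ne0.
\end{align*}
By Lemma~\ref{lem:support}, $p_i^*\kappa$ vanishes on the open set $S^m\setminus p_i^{-1}(R_i)$. If these $m$ open sets covered $S^m$, the cup product would be zero. Hence there are points $q_1,\dots,q_m\in S$ with $(q_i,q_{i+1})\in R_i$ for every $i$.

In $\R^d$, the vector $q_{i+1}-q_i$ is a multiple of $e_i$, and these $m$ vectors add up to zero. So all the $q_i$ equal one point $q$, and $(q,q)\in R_i$ for every $i$. This proves Theorem~\ref{thm:fold}. Together with Lemma~\ref{lem:nofold}, and after reordering the coordinates, it proves Theorem~\ref{thm:sphere}. \qed

\section{The General Case of Theorem~\ref{thm:trees}}\label{sec:trees}

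\subsection{Good curves}

For $n\ge2$ let $V=\{0,1\}^{n-1}$, and call the $n$-th direction vertical. A polygonal simple closed curve $\Gamma\subset\R^n$ is \emph{good} if:
\begin{enumerate}
\item[(G1)] $\Gamma_J$ is a tree for every nonempty $J\subsetneq[n]$, and $\pi_1(\Gamma)$ and $\pi_2(\Gamma)$ are paths;
\item[(G2)] the part of $\Gamma$ with $|x_n|\le1$ is $V\times[-1,1]$, and the rest of $\Gamma$ lies in $(0,1)^{n-1}\times\R$.
\end{enumerate}
The convex hexagon with vertices $(0,\pm1)$, $(1,\pm1)$, $(\frac12,\pm2)$ is good. We will turn a good curve in $\R^n$ into a good curve in $\R^{n+1}$.

Fix a good $\Gamma\subset\R^n$ and a number $L>1$ such that $|x_n|<L$ on $\Gamma$. Put $u=(1,\dots,1,1)$ and $v=(1,\dots,1,0)$. Let $X$ be the arc obtained from $\Gamma$ by deleting the open segment from $u$ to $v$. Then
\begin{equation}\label{eq:X}
X_J=\Gamma_J\qquad\text{for every nonempty }J\subsetneq[n].
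\end{equation}
Indeed, if $J$ omits some $j<n$, the deleted segment has the same projection as a parallel segment of $X$. If $J$ omits $n$, it has the same projection as $u$.

\subsection{A moving box}

For a box $\prod_{j=1}^n[a_j,b_j]$ and a set $A\subset[n]$, let $c_A=c_A(a,b)$ be the corner whose $j$-th coordinate is $a_j$ for $j\in A$ and $b_j$ for $j\notin A$. Start with $a=(0,\dots,0,-1)$ and $b=u$, so that the set of corners is $V\times\{\pm1\}$. Move the box piecewise linearly, during the time interval $[0,1]$, in four phases.

\begin{enumerate}
\item[I.] Perform two rounds, $r=1$ and $r=2$. In round $r$, first lower $a_n$ to $-rL$. Then, for $j=1,\dots,n-1$ in turn, make five successive moves:
\[
b_j:1\to2,\qquad b_n:1\to0,\qquad a_j:1-r\to-r,\qquad b_n:0\to1,\qquad b_j:2\to1.
\]
Let $\alpha$ be the path followed by $a$ in this phase. It ends at $a^*=(-2,\dots,-2,-2L)$.
\item[II.] Expand the box linearly to $[-3L,3L]^n$, pause for a positive time, and shrink it back the same way.
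\item[III.] Keeping $a=a^*$, move $b$ along $X$ from $u$ to $v$.
\item[IV.] Keeping $b=v$, move $a$ backwards along $\alpha$. Then raise $a_n$ from $-1$ to $0$.
\end{enumerate}
We have $a_j<b_j$ for all $j$ at all times, except that $a_n=b_n$ at time $1$. Let $T$ be the union of the traces of all the corners.

\begin{lemma}\label{lem:trace}
$(X\cup T)_J$ is a tree for every nonempty $J\subset[n]$.
\end{lemma}

\begin{proof}
The set $X\cup T$ is connected, which settles the case $|J|=1$. Assume $|J|\ge2$, so that $J$ contains an index less than $n$. We work in $\R^J$. The projection of $c_A$ depends only on $A\cap J$, so we index the projected corners by sets $A\subset J$. Call $c_A$ \emph{upper} if $n\in J\setminus A$.

The set $X_J$ is a tree, by (G1) and \eqref{eq:X} if $J\ne[n]$, and because $X$ is an arc if $J=[n]$. We add the traces one phase at a time and check that the union stays a tree.

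\smallskip\noindent\emph{Phase I.} Throughout phases I and II, the corner $c_A$ satisfies
\begin{equation}\label{eq:regions}
\begin{array}{lll}
x_j\le0\ \text{ if }j\in A,&\quad x_j\ge1\ \text{ if }j\notin A&\quad(j\in J,\ j<n),\\
x_n\le-1\ \text{ if }n\in A,&\quad x_n\ge0\ \text{ if }n\notin A&\quad(\text{when }n\in J).
\end{array}
\end{equation}
So in these phases different corners have disjoint traces.

Let $T_A$ be the trace of $c_A$ in phase I. Define the \emph{spine} of $c_A$ to be the set of points $c_A(a,v)$ with $a\in\alpha$. No coordinate increases along the spine, so it is an arc or a point. The corner moves in three ways.
\begin{itemize}
\item When $a$ changes, the corner either rests or advances along its spine.
\item An upper corner, whose spine lies in $\{x_n=0\}$, also moves along \emph{posts}. These are vertical segments of height $1$ standing on the spine.
\item During the five moves for an index $j\in J\setminus A$, the corner goes out and back along a \emph{$j$-hook}. The hook runs from the current position in direction $e_j$ to $x_j=2$, and for an upper corner it then descends from $x_n=1$ to $x_n=0$.
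\end{itemize}
On spines and posts, every coordinate is at most $1$. On a $j$-hook minus its base point, $x_j>1$ and every other coordinate is at most $1$. Two $j$-hooks of one corner are equal or disjoint. Hence $T_A$ is a tree. Note that when $J=[n]$, the corner $c_\emptyset$ uses no post, and $T_\emptyset$ consists only of hooks based at $u$.

The set $X_J$ lies in the prism defined by $0\le x_j\le1$ for $j\in J\setminus\{n\}$. The part of $T_A$ in this prism is one of the following:
\begin{itemize}
\item the starting point of the corner;
\item the post at the start of the spine, which lies in $X_J$ because the deleted segment is not used when $J=[n]$;
\item when $n\in A$, a vertical segment descending from the starting point, which by (G2) meets $X_J$ only at that point.
\end{itemize}
In each case $T_A\cap X_J$ is nonempty and connected. So the union is a tree after phase I.

\smallskip\noindent\emph{Phase II.} Each corner traces one segment, and these segments are disjoint by \eqref{eq:regions}. Consider a point of the segment of $c_A$ other than its base point. If $A\ne\emptyset$, then $x_j<a_j^*$ for $j\in A$, which holds at no earlier point. If $A=\emptyset$, then all coordinates exceed $1$. But an earlier point with $x_j>1$ for some $j<n$ lies on a $j$-hook, where the other coordinates are at most $1$. So each segment is attached only at its base point.

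\smallskip\noindent\emph{Phase III.} The corner $c_\emptyset$ stays in $X_J$. For $A\ne\emptyset$, the corner $c_A$ traces
\[
F_A=\{(a_j^*)_{j\in A}\}\times\Gamma_{J\setminus A},
\]
by \eqref{eq:X}. This is a tree by (G1), or a point if $A=J$. At a point of $F_A$, the equality $x_j=a_j^*$ holds exactly for $j\in A$, and no coordinate is smaller than $a_j^*$. So the sets $F_A$ are disjoint from each other and from $X_J$, and they avoid the segments of phase II except possibly at base points.

Suppose that a corner $c_B$ visits $F_A$ during phase I. Then $A\subset B$ by \eqref{eq:regions}. The visit takes place in round $2$, since some coordinate has reached its value in $a^*$. In round $2$, every $a_l$ is below the range of $x_l$ on $\Gamma$. On $F_A$, however, each coordinate $x_l$ with $l\notin A$ lies in that range. Hence $B=A$.

Finally, $F_A\cap T_A$ is the end of the spine, together with the whole post standing there if $c_A$ is upper. This set is connected. So the union is still a tree.

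\smallskip\noindent\emph{Phase IV.} The corner $c_\emptyset$ rests at the projection of $v$, and the other corners retrace their spines. The last move takes place in the projection of $V\times[-1,0]\subset X$. Nothing is added.
\end{proof}

\subsection{Proof of Theorem \ref{thm:trees}}

Let $M=\Gamma\setminus(V\times(-1,1))$, and write $c_A(t)$ for the position of a corner at time $t$. Define
\[
\Gamma'=(M\times\{0\})\ \cup\ \{(c_A(t),t):A\subset[n],\ t\in[0,1]\}\subset\R^{n+1}.
\]
The corners are distinct for $t<1$. At $t=1$ they merge in pairs, and the two corners of a pair started at the two ends of a segment of $V\times[-1,1]$. Thus $\Gamma'$ is obtained from $\Gamma$ by replacing these segments with disjoint arcs having the same endpoints. It is a polygonal simple closed curve.

\begin{claim}
$\Gamma'$ satisfies \textup{(G1)}.
\end{claim}

\begin{proof}
For nonempty $J\subset[n]$, the set $\Gamma'_J$ is a connected polygonal subset of $(X\cup T)_J$, so it is a tree by Lemma~\ref{lem:trace}. The projection to the time axis is a segment. It remains to treat $J\cup\{n+1\}$ for nonempty $J\subsetneq[n]$.

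If $n\in J$, this projection arises from $\Gamma_J$ by replacing its vertical segments in $\{|x_n|\le1\}$ with disjoint arcs having the same endpoints. So it is homeomorphic to $\Gamma_J$. If $n\notin J$, then $M_J=\Gamma_J$, and the projection arises from $\Gamma_J$ by attaching disjoint arcs, one at each point of $V_J$. In both cases it is a tree.

For $i\in\{1,2\}$ with $i\ne n$, the first case shows that $\pi_i(\Gamma')$ is homeomorphic to the path $\pi_i(\Gamma)$. If $i=n=2$, the second case attaches one arc at each end of $\pi_2(\Gamma)=[0,1]$, which again gives a path.
\end{proof}

During the pause in phase II, the corners are those of $[-3L,3L]^n$. All other points of $\Gamma'$ have their first $n$ coordinates in $(-3L,3L)$. Rescale each coordinate affinely so that $[-3L,3L]$ becomes $[0,1]$ and the pause becomes $[-1,1]$. This gives (G2) and preserves (G1). By induction, good curves exist in every dimension $d\ge2$. \qed

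\begin{proof}[Proof of Corollary~\ref{cor:contractible}]
We suspend, as in \cite{BDDKV}. Suppose $S\subset\R^n$ is a PL sphere with contractible shadows. The join of $S\times\{0\}$ with the two points $\pm e_{n+1}$ is a PL sphere of one dimension more. Its first $n$ shadows are suspensions of contractible sets, and its last shadow is star-shaped about the origin. Apply this $k-1$ times to the curve of Theorem~\ref{thm:trees} in $\R^{d-k+1}$.
\end{proof}

\section{Shadows of a ball}\label{sec:ball}

To prove Theorem~\ref{thm:ball}, we pleat a sphere once in each direction and then cut out a hole that is hidden in every shadow.

Since $d\ge k+2$, a generic pair of linear subspaces $P\subset E$ of dimensions $k$ and $k+1$ has the following properties: $E$ contains no $e_i$, and $P\cap\operatorname{span}(e_i,e_l)=\{0\}$ for all $i,l$. So $\pi_i$ is injective on $E$, on $P$, and on $P+\R e_l$ for $l\ne i$.

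\begin{lemma}\label{lem:pleat}
For $j=0,\dots,d$ there are a PL $k$-sphere $S_j$ whose shadows are all $k$-spheres and a nonempty finite set $Z\subset S_j$ such that:
\begin{enumerate}
\item[(a)] near each $z\in Z$, the sphere $S_j$ coincides with $z+P$;
\item[(b)] for all $z\in Z$ and all $i$, the line $z+\R e_i$ meets $S_j$ only in points of $Z$;
\item[(c)] for all $z\in Z$ and $i\le j$, the line $z+\R e_i$ contains another point of $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S_0$ be the boundary of a $(k+1)$-simplex in $E$ with a facet parallel to $P$, and let $Z$ consist of one interior point of that facet.

Now suppose $S_j$ and $Z$ are given, and let $l=j+1$. By (a), (b), and compactness, the part of $S_j$ that projects into a small neighborhood of $\pi_i(z)$ lies in the flats $z'+P$ with $z'\in Z$ and $\pi_i(z')=\pi_i(z)$. These flats all have the same $i$-th shadow. Choose such neighborhoods, disjoint for distinct points of $\pi_i(Z)$. The modification below is taken small enough to stay within them and within disjoint neighborhoods of the points of $Z$ in which (a) holds.

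Let $B\subset P$ be a small cube centered at the origin, and regard $e_l$ as vertical in $P+\R e_l$. To the half-space below $P$, add an upright box standing inside $B$ beside the origin. At its top, attach a horizontal beam that overhangs the origin and stays over the interior of $B$. Let $B'$ be the part of the boundary of this solid that lies in $B+\R e_l$. Then $B'$ is a PL $k$-ball that agrees with $B$ near $\partial B$, and $\pi_l(B')=\pi_l(B)$. It meets $\R e_l$ in a set $C$ of three points, and near each of them it is parallel to $P$.

Obtain the PL sphere $S_l$ from $S_j$ by replacing $z+B$ with $z+B'$ for every $z\in Z$. The $l$-th shadow does not change. For $i\ne l$, the map $\pi_i$ is injective on $P+\R e_l$. So in the $i$-th shadow each ball $\pi_i(z+B)$ is replaced by the ball $\pi_i(z+B')$, which has the same boundary and meets the rest of the shadow only there. Hence every shadow is still a $k$-sphere.

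Replace $Z$ by $Z+C$. Property (a) holds by the choice of $B'$. Property (b) holds for $i=l$ by the definition of $C$, and for $i\ne l$ by the same injectivity. Property (c) is inherited for $i<l$, and holds for $i=l$ because $C$ has three points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
Delete from $S_d$ a small open $k$-cube around one point $z\in Z$. What remains is a PL $k$-ball. By (a) and (c), for each $i$ this ball contains a translate of the deleted cube in direction $e_i$. So it has the same shadows as $S_d$.
\end{proof}

\section{Conclusion}

\subsection{Open Questions}

\begin{enumerate}
\item Does the bound $k+1$ of Theorem~\ref{thm:sphere} hold for all topological $k$-spheres when $k\ge2$? We do not know this even for PL $2$-spheres in $\R^4$.
\item If a simple closed curve in $\R^3$ has three tree shadows, how few branch points can they have in total? This was asked in \cite{BDDKV}. Section~\ref{sec:example} lowers the upper bound from six to five.
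\end{enumerate}

\subsection{Difficulties of Generalization}

Theorem~\ref{thm:sphere} needs some hypothesis on the topology of $S$. The product of $k$ round circles in $\R^{2k}$ has $2k$ shadows homeomorphic to $[0,1]\times(\Ss^1)^{k-1}$, and these embed in $\R^k$. For $k=2$ this example appears in \cite{Solomon}.

By Theorem~\ref{thm:fold}, a counterexample to the first question must have a common fold of $k+2$ projections. Without regularity, such a point cannot be excluded just because the shadows are manifolds. The product of the boundaries of two axis-parallel squares is a PL torus in $\R^4$ with four annuli as shadows, and each of its vertices is a fold of all four projections.

\end{document}
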